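\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\loglap}{L_{\Delta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title[Uniqueness in the logarithmic Calder\'on problem]{An elementary proof of uniqueness in the logarithmic Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrach, Lin and Weth proved that a bounded potential $q$ is determined by the partial exterior Dirichlet-to-Neumann map of $\loglap+q$, where $\loglap$ is the logarithmic Laplacian. We give a short, self-contained proof of their theorem, in every dimension and for arbitrary measurement sets. Up to a known term, the data are matrix elements of the Green operator between explicit functions that do not depend on $q$, and these functions are dense by the Weierstrass theorem on an interval. The proof uses no extension problem, quotes no unique continuation theorem, and does not pass through Runge approximation. It also yields the if-and-only-if monotonicity relation.
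\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The problem of finding a coefficient of an elliptic equation from measurements at the boundary goes back to Calder\'on \cite{Cal80}. For the Schr\"odinger operator $-\Delta+q$, uniqueness was obtained with complex geometrical optics solutions, in \cite{SU87} when $n\geq3$ and in \cite{Buk08} in the plane. For the fractional operator $(-\Delta)^s+q$, $0<s<1$, the measurements are made outside the domain, and Ghosh, Salo and Uhlmann \cite{GSU20} showed that any two exterior open sets suffice. Their scheme has become standard. One proves a \emph{unique continuation property} (UCP) through an extension problem, deduces a \emph{Runge approximation} by duality, and inserts the approximating solutions into an integral identity.

The \emph{logarithmic Laplacian} $\loglap=\log(-\Delta)$ of Chen and Weth \cite{CW19} is the Fourier multiplier with symbol $2\log|\xi|$, that is, the derivative of $(-\Delta)^s$ at $s=0$. Harrach, Lin and Weth \cite{HLW24} solved the Calder\'on problem for $\loglap+q$ by the scheme above. Its deepest step is the UCP of Chen, Hauer and Weth \cite[Theorem 5.1]{CHW23}, which rests on a description of $\loglap$ by singular harmonic extensions to $\R^{n+2}$. The purpose of this note is to prove the result of \cite{HLW24} directly from the definition of $\loglap$, using only textbook analysis.

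\medskip
\noindent\textbf{Mathematical formulations and main results.}
Throughout, $n\geq 1$, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $\Omega_e:=\R^n\setminus\overline\Omega$, and potentials and solutions are real-valued. We study the exterior value problem
\begin{equation}\label{eq:main}
\begin{cases}
(\loglap+q)u=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e.
\end{cases}
\end{equation}
As in \cite{HLW24}, we require of $q\in L^\infty(\Omega)$ that
\begin{equation}\label{eq:eigenvalue}
\lambda_1(\Omega)+q\geq\lambda_0\quad\text{a.e. in }\Omega,\quad\text{for some constant }\lambda_0>0,
\end{equation}
where $\lambda_1(\Omega)$ is the lowest Dirichlet eigenvalue of $\loglap$. Then \eqref{eq:main} has exactly one weak solution $u_f$, and the \emph{Dirichlet-to-Neumann} (DN) map is $\Lambda_qf=(\loglap u_f)|_{\Omega_e}$, in the weak sense of Section \ref{sec:forward}. The main result is \cite[Theorem 1.1]{HLW24}.

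\begin{theorem}[Global uniqueness]\label{thm:uniqueness}
Let $q_1,q_2\in L^\infty(\Omega)$ satisfy \eqref{eq:eigenvalue}, and let $W_1,W_2\Subset\Omega_e$ be nonempty open sets. If
\begin{equation}\label{eq:same-data}
\langle\Lambda_{q_1}f,g\rangle=\langle\Lambda_{q_2}f,g\rangle\quad\text{for all }f\in C_c^\infty(W_1),\ g\in C_c^\infty(W_2),
\end{equation}
then $q_1=q_2$ a.e. in $\Omega$.
\end{theorem}

Let $G_q$ be the Green operator of $\loglap+q$ in $\Omega$, and put $Kf:=-(\loglap f)|_\Omega$ for $f\in C_c^\infty(\Omega_e)$. Our proof has two ingredients.
\begin{itemize}
\item \textbf{Factorization.} The number $\langle\Lambda_qf,g\rangle+(G_qKf,Kg)_{L^2(\Omega)}$ does not depend on $q$. This is a one-line computation.
\item \textbf{Density.} The functions $Kf$ with $f\in C_c^\infty(W_j)$ are dense in $L^2(\Omega)$. Here the Weierstrass theorem lets us trade the kernel $|x-y|^{-n}$ of $K$ for the polynomial kernels $|x-y|^{2m}$.
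\end{itemize}
Thus the data determine $G_q$, and hence $q$. The only continuation principle we invoke is that a polynomial which vanishes on a nonempty open set is zero.

The same two facts give \cite[Theorem 1.2]{HLW24} without localized potentials. Its fractional counterpart is due to Harrach and Lin \cite{HL19}.

\begin{theorem}[If-and-only-if monotonicity]\label{thm:monotonicity}
For $q_1,q_2\in L^\infty(\Omega)$ satisfying \eqref{eq:eigenvalue}, each of the following statements implies the other two:
\begin{enumerate}[(i)]
\item $q_1\leq q_2$ a.e. in $\Omega$;
\item $\langle\Lambda_{q_1}f,f\rangle\leq\langle\Lambda_{q_2}f,f\rangle$ for all $f$ in the energy space $\HH(\R^n)$;
\item for some nonempty open $W\Subset\Omega_e$, this inequality holds for all $f\in C_c^\infty(W)$.
\end{enumerate}
\end{theorem}

We know of no earlier proof of Theorem \ref{thm:uniqueness} besides that of \cite{HLW24}, but both ingredients have close relatives. For $(-\Delta)^s$, the formula $u_f=f+G_qKf$ and the associated symmetric pairing appear in Harrach and Lin \cite[Section 2]{HL26}. There they lead to a reciprocity law for point measurements, and uniqueness is then drawn from unique continuation theorems. Lin \cite{Lin26} splits the DN kernel of a stable operator in a similar way.

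The density statement is equivalent to a special case of the UCP of \cite{CHW23}, the one for functions in $L^2(\Omega)$, so only its proof is at issue. Uniqueness theorems of this type go back to M.~Riesz \cite{Rie38}; see \cite[Remark 4.2]{GSU20}. The closest argument to ours is the one of Berger and Schilling \cite[Corollary 2.9]{BS26} for $(-\Delta)^s$; see also \cite{IM20} for Riesz potentials. They differentiate the kernel to generate all functions $x^\beta|x|^{-n-2s-2m}$, $|\beta|\leq m$, by induction, and then apply the Stone--Weierstrass theorem. Of that induction we keep only the radial step, an application of $\Delta$. Powers of the Laplacian are also used to produce vanishing moments in \cite{FGKU21}. The polynomials $\int|x-y|^{2m}v(y)\,dy$, which replace the rest of the induction, are borrowed from the theory of spherical means \cite{AQ96}.

\medskip
\noindent\textbf{Organization of this article.}
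Section \ref{sec:prelim} fixes notation and computes the kernel of $K$. Section \ref{sec:forward} constructs the Green operator and factorizes the DN map. The density statement and Theorem \ref{thm:uniqueness} are proved in Section \ref{sec:proof}. Section \ref{sec:mono}, which is not needed for the main result, contains the proof of Theorem \ref{thm:monotonicity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and the energy form}
We write $\widehat u$ for the unitary Fourier transform and $e^{t\Delta}$ for convolution with $(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The energy space $\HH(\R^n)$ is the Hilbert space of those $u\in L^2(\R^n)$ for which
\[
\norm{u}_{\HH(\R^n)}^2:=\int_{\R^n}\bigl(1+\bigl|\log|\xi|\bigr|\bigr)|\widehat u(\xi)|^2\,d\xi<\infty.
\]
Its elements that vanish in $\Omega_e$ form the closed subspace $\HH_0(\Omega)$. Since $|\partial\Omega|=0$, we may regard $\HH_0(\Omega)$ as a subspace of $L^2(\Omega)$, functions on $\Omega$ being extended by zero. For $q\in L^\infty(\Omega)$, the form
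\[
B_q(v,w):=2\int_{\R^n}\log|\xi|\,\widehat v(\xi)\overline{\widehat w(\xi)}\,d\xi+\int_\Omega qvw\,dx
\]
is symmetric and bounded on $\HH(\R^n)$. The number $\lambda_1(\Omega)$ is the infimum of $B_0(v,v)$ over $v\in\HH_0(\Omega)$ with $\norm{v}_{L^2(\Omega)}=1$. Therefore \eqref{eq:eigenvalue} gives
\begin{equation}\label{eq:positive}
B_q(v,v)\geq\lambda_0\norm{v}_{L^2(\Omega)}^2\quad\text{for }v\in\HH_0(\Omega).
\end{equation}

\subsection{The logarithmic Laplacian of a test function}
Let $f\in C_c^\infty(\R^n)$. Since $\widehat f$ is a Schwartz function, $2\log|\xi|\,\widehat f$ belongs to $L^1(\R^n)\cap L^2(\R^n)$. Its inverse Fourier transform $\loglap f$ is thus continuous and square integrable. Moreover $f\in\HH(\R^n)$, and by Plancherel's theorem
\begin{equation}\label{eq:plancherel}
B_0(f,w)=(\loglap f,w)_{L^2(\R^n)}\quad\text{for }w\in\HH(\R^n).
\end{equation}
The next formula is a special case of \cite[Theorem 1.1]{CW19}. We include the usual heat kernel derivation for completeness.

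\begin{lemma}\label{lem:kernel}
For $f\in C_c^\infty(\R^n)$ and $y\notin\supp f$, we have
\[
\loglap f(y)=-c_n\int_{\R^n}\frac{f(x)}{|x-y|^n}\,dx,\qquad c_n:=\pi^{-n/2}\Gamma(n/2).
\]
\end{lemma}

\begin{proof}
In Frullani's integral $2\log|\xi|=\int_0^\infty(e^{-t}-e^{-t|\xi|^2})\,\frac{dt}{t}$, the integrand has one sign for each $\xi$. Hence Fubini's theorem applies, and since $f(y)=0$,
\[
\loglap f(y)=-\int_0^\infty e^{t\Delta}f(y)\,\frac{dt}{t}
=-\int_{\R^n}f(x)\int_0^\infty\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{n/2}}\,\frac{dt}{t}\,dx.
\]
The substitution $\tau=|x-y|^2/4t$ shows that the inner integral is $c_n|x-y|^{-n}$.
\end{proof}

\section{The forward problem}\label{sec:forward}

In this section $q\in L^\infty(\Omega)$ satisfies \eqref{eq:eigenvalue}.

\subsection{The Dirichlet problem}

\begin{lemma}[Well-posedness]\label{lem:well-posed}
For every bounded linear functional $\ell$ on $\HH_0(\Omega)$, there is exactly one $v\in\HH_0(\Omega)$ with $B_q(v,w)=\ell(w)$ for all $w\in\HH_0(\Omega)$.
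\end{lemma}

\begin{proof}
Let $v\in\HH_0(\Omega)$. The function $\bigl|\log|\xi|\bigr|-\log|\xi|$ is integrable over $\R^n$, and $|\widehat v(\xi)|^2\leq|\Omega|\,\norm{v}_{L^2(\Omega)}^2$. Hence, with $C=C(n,\Omega,q)$ and by \eqref{eq:positive},
\[
\norm{v}_{\HH(\R^n)}^2\leq\tfrac12B_q(v,v)+C\norm{v}_{L^2(\Omega)}^2\leq\bigl(\tfrac12+C\lambda_0^{-1}\bigr)B_q(v,v).
\]
So $B_q$ is an equivalent inner product on $\HH_0(\Omega)$, and the Riesz representation theorem applies.
\end{proof}

The \emph{Green operator} assigns to $F\in L^2(\Omega)$ the unique $G_qF\in\HH_0(\Omega)$ with
\begin{equation}\label{eq:green}
B_q(G_qF,w)=(F,w)_{L^2(\Omega)}\quad\text{for all }w\in\HH_0(\Omega).
\end{equation}
Taking $w=G_qF$ and using \eqref{eq:positive}, we see that $G_q$ is bounded on $L^2(\Omega)$, with norm at most $\lambda_0^{-1}$. By \eqref{eq:plancherel} and uniqueness,
\begin{equation}\label{eq:inverse}
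G_q\bigl((\loglap\varphi)|_\Omega+q\varphi\bigr)=\varphi\quad\text{for }\varphi\in C_c^\infty(\Omega).
\end{equation}

\subsection{The DN map}
Let $f\in\HH(\R^n)$. Lemma \ref{lem:well-posed} with $\ell=-B_q(f,\cdot)$ provides a unique $u_f\in f+\HH_0(\Omega)$ such that $B_q(u_f,w)=0$ for all $w\in\HH_0(\Omega)$. This is the \emph{weak solution} of \eqref{eq:main}. As in \cite{HLW24}, the DN map is defined by
\[
\langle\Lambda_qf,g\rangle:=B_q(u_f,g)\quad\text{for }f,g\in\HH(\R^n),
\]
an expression that depends only on $f|_{\Omega_e}$ and $g|_{\Omega_e}$. Recall that $Kf=-(\loglap f)|_\Omega$.

\begin{lemma}[Factorization]\label{lem:factorization}
For all $f,g\in C_c^\infty(\Omega_e)$, we have
\begin{equation}\label{eq:factorization}
\langle\Lambda_qf,g\rangle=B_0(f,g)-(G_qKf,Kg)_{L^2(\Omega)}.
\end{equation}
\end{lemma}

\begin{proof}
As $f$ vanishes in $\Omega$, \eqref{eq:plancherel} gives $B_q(f,w)=-(Kf,w)_{L^2(\Omega)}$ for $w\in\HH_0(\Omega)$, and likewise for $g$. Hence $u_f=f+G_qKf$, and
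\[
B_q(u_f,g)=B_q(f,g)+B_q(g,G_qKf)=B_0(f,g)-(Kg,G_qKf)_{L^2(\Omega)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:uniqueness}}\label{sec:proof}

The following statement involves neither a potential nor a solution of \eqref{eq:main}.

\begin{proposition}[Density]\label{prop:density}
If $W\Subset\Omega_e$ is open and nonempty, then the space $\{Kf:f\in C_c^\infty(W)\}$ is dense in $L^2(\Omega)$.
\end{proposition}

\begin{proof}
Let $v\in L^2(\Omega)$ be orthogonal to this space. We must show that $v=0$. Since $v\in L^1(\Omega)$, the functions
\[
I_a(x):=\int_\Omega|x-y|^a\,v(y)\,dy,\qquad a\in\R,
\]
are smooth in $\Omega_e$ and may be differentiated there under the integral sign. By Lemma \ref{lem:kernel} we have $0=(Kf,v)_{L^2(\Omega)}=c_n\int_WfI_{-n}\,dx$ for all $f\in C_c^\infty(W)$, so $I_{-n}=0$ in $W$. Now
\[
\Delta I_a=a(a+n-2)\,I_{a-2}\quad\text{in }\Omega_e,
\]
and $a(a+n-2)\neq0$ for $a\leq-n$. It follows that
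\begin{equation}\label{eq:negative}
I_{-n-2k}=0\quad\text{in }W,\quad\text{for }k=0,1,2,\dots.
\end{equation}

Fix $x\in W$ and an integer $m\geq0$. For $y\in\Omega$, the number $\sigma=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. By the Weierstrass theorem, there are polynomials $p_j$ with $p_j(\sigma)\to\sigma^{-m-n/2}$ uniformly on that interval. Then
\[
|x-y|^{-n}\,p_j\bigl(|x-y|^{-2}\bigr)\to|x-y|^{2m}\quad\text{uniformly for }y\in\Omega.
\]
The functions on the left are orthogonal to $v$ by \eqref{eq:negative}. Hence $I_{2m}(x)=0$.

But $I_{2m}$ is a polynomial in $x$. As it vanishes in $W$, it vanishes in all of $\R^n$. Summing the exponential series, which converges uniformly for $y\in\Omega$, we obtain
\[
\int_\Omega e^{-|x-y|^2/4t}\,v(y)\,dy=\sum_{m=0}^\infty\frac{I_{2m}(x)}{(-4t)^m\,m!}=0\quad\text{for all }x\in\R^n,\ t>0.
\]
Thus $e^{t\Delta}v=0$ for all $t>0$, and letting $t\to0$ gives $v=0$.
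\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
By \eqref{eq:same-data} and \eqref{eq:factorization},
\[
\bigl((G_{q_1}-G_{q_2})Kf,Kg\bigr)_{L^2(\Omega)}=0\quad\text{for all }f\in C_c^\infty(W_1),\ g\in C_c^\infty(W_2).
\]
The Green operators are bounded on $L^2(\Omega)$, so Proposition \ref{prop:density} yields $G_{q_1}=G_{q_2}$.

Let $\varphi\in C_c^\infty(\Omega)$ and $F:=(\loglap\varphi)|_\Omega+q_1\varphi$. Then $G_{q_2}F=G_{q_1}F=\varphi$ by \eqref{eq:inverse}. Subtracting the two equations \eqref{eq:green}, we find
\[
\int_\Omega(q_1-q_2)\varphi w\,dx=B_{q_1}(\varphi,w)-B_{q_2}(\varphi,w)=0\quad\text{for all }w\in C_c^\infty(\Omega).
\]
So $(q_1-q_2)\varphi=0$ a.e. for every $\varphi\in C_c^\infty(\Omega)$, which means that $q_1=q_2$ a.e. in $\Omega$.
\end{proof}

\begin{remark}
The sets $W_1$ and $W_2$ may lie in any components of $\Omega_e$, bounded ones included, because the polynomials $I_{2m}$ are defined across $\Omega$. The Lipschitz condition was used only to ensure that $|\partial\Omega|=0$.
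\end{remark}

\section{Monotonicity relations}\label{sec:mono}

Formula \eqref{eq:factorization} also turns an inequality between DN maps into an inequality between Green operators.

\begin{proof}[Proof of Theorem \ref{thm:monotonicity}]
Let $q$ satisfy \eqref{eq:eigenvalue}. Since $u_f$ is $B_q$-orthogonal to $\HH_0(\Omega)$, we have $B_q(u_f+w,u_f+w)=\langle\Lambda_qf,f\rangle+B_q(w,w)$ for $w\in\HH_0(\Omega)$. By \eqref{eq:positive},
\[
\langle\Lambda_qf,f\rangle=\min\{B_q(u,u):u\in f+\HH_0(\Omega)\}.
\]
The right-hand side is nondecreasing in $q$, so (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). By \eqref{eq:factorization} and Proposition \ref{prop:density},
\[
(G_{q_2}F,F)_{L^2(\Omega)}\leq(G_{q_1}F,F)_{L^2(\Omega)}\quad\text{for all }F\in L^2(\Omega).
\]
Given $\varphi\in C_c^\infty(\Omega)$, take again $F:=(\loglap\varphi)|_\Omega+q_1\varphi$, so that $G_{q_1}F=\varphi$, and put $v:=G_{q_2}F$. Then $(F,v)_{L^2(\Omega)}\leq(F,\varphi)_{L^2(\Omega)}=B_{q_1}(\varphi,\varphi)$, and therefore
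\begin{align*}
0\leq B_{q_2}(\varphi-v,\varphi-v)&=B_{q_2}(\varphi,\varphi)-2(F,\varphi)_{L^2(\Omega)}+(F,v)_{L^2(\Omega)}\\
&\leq B_{q_2}(\varphi,\varphi)-B_{q_1}(\varphi,\varphi)=\int_\Omega(q_2-q_1)\varphi^2\,dx.
\end{align*}
Letting $\varphi^2$ run through a family of mollifiers centered at a Lebesgue point of $q_2-q_1$, we obtain (i).
\end{proof}

\end{document}
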